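\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\qed{\hfill$\square$\bigskip}
\def\pf{\noindent{\bf Proof\hspace{2mm}}}

\begin{document}

\title{Ordering 3-manifold groups without compact cores\\ or Seifert fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyer, Rolfsen and Wiest proved that the group of a compact
$P^2$-irreducible $3$-manifold is left-orderable if it has a non-trivial
left-orderable quotient, and virtually left-orderable if it contains
$\Z\oplus\Z$. We give a simpler proof. The first statement is deduced from
asphericity alone, by counting vertices and mod $2$ cycles, and the compact
core theorem is not needed. The second is proved without the Seifert fibre
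space theorem.
\end{abstract}

\section{Introduction}

A {\it left-ordering} of a group is a total order preserved by all left
multiplications. A group which has one is {\it left-orderable} (LO), and a
group with an LO subgroup of finite index is {\it virtually left-orderable}.
The trivial group counts as LO.

Most work on ordering $3$-manifold groups starts from the following theorem
of Boyer, Rolfsen and Wiest \cite[Theorem 1.1]{BRW}. Our purpose is to
simplify its proof.

\begin{thm}\label{main}
Let $G$ be the fundamental group of a compact, connected, $P^2$-irreducible
$3$-manifold $M$.\\
$(1)$ $G$ is left-orderable if and only if it is trivial or admits a
non-trivial homomorphism to a left-orderable group.\\
$(2)$ If $G$ is not virtually left-orderable, then $M$ is closed and
orientable, and $G$ has no subgroup isomorphic to $\Z\oplus\Z$.
\end{thm}

The proof of (1) in \cite{BRW} follows Howie and Short \cite{HS}; see also
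\cite{Ho2}. It combines the Burns--Hale criterion \cite{BH} with Scott's
compact core theorem \cite{Sc1} and the irreducibility of covering spaces
\cite{MSY}. We use neither of the last two results. They are replaced by the
next proposition, which is proved in \S\ref{open} by elementary algebraic
topology.

\begin{prop}\label{key}
Let $N$ be a connected, non-compact, aspherical $3$-manifold without
boundary, and let $P$ be a finitely presented group with
${\rm Hom}(P,\Z)=0$. Then every homomorphism $P\to\pi_1(N)$ is trivial.
\end{prop}

The method is that of towers, due to Papakyriakopoulos \cite{Pa}, in Howie's
version with infinite cyclic covers \cite{Ho1}. The closest earlier work is
that of Wise \cite{Wi} and Chemtov and Wise \cite{CW}, who used towers in
$3$-manifold spines as a route to local indicability. In \cite{CW}
asphericity is carried up the tower by applying the sphere theorem at each
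level, and non-orientable manifolds require a separate reduction. We carry
only the vanishing of one mod $2$ homology group. This passes to
subcomplexes trivially and to infinite cyclic covers by a division argument
of Adams \cite{Ad}, and orientability plays no role.

For (2), the proof in \cite{BRW} quotes two results. One is Luecke's theorem
on finite covers of toroidal manifolds \cite{Lu}. The other is the torus
theorem in its final form, which rests on the Seifert fibre space theorem of
Mess, Tukia, Casson--Jungreis and Gabai \cite{Me,Tu,CJ,Ga}. Today one could
instead quote geometrization and Agol's theorem \cite{Ag}, at a still higher
cost. We show that there is no need to recognize a Seifert fibration. When
$G$ has a central element, a family of surfaces in a covering space has an
evident cyclic order, and this is enough. Cyclically ordering the ends of
cyclic subgroups is an idea from Bowditch's approach to the Seifert
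conjecture \cite{Bo}; the construction in \S\ref{central} is a direct
$3$-dimensional version of it. For embedded tori we give, in \S\ref{tori}, a
one-paragraph form of the arguments of Kojima \cite{Ko} and Long and Niblo
\cite{LN}.

Apart from textbook algebraic and piecewise linear topology, we assume
exactly three results.

\medskip\noindent
{\bf (A)} {\it A compact, connected, $P^2$-irreducible $3$-manifold with
infinite fundamental group is aspherical.} This is the usual consequence of
the sphere and projective plane theorems \cite{Pa,Ep}.

\medskip\noindent
{\bf (B)} (Scott \cite{Sc2}) {\it If $M$ is closed, orientable and
irreducible and $\pi_1(M)$ contains $\Z\oplus\Z$, then either $M$ contains an
embedded $\pi_1$-injective torus or $\pi_1(M)$ has an infinite cyclic normal
subgroup.}

\medskip\noindent
{\bf (C)} (Hempel \cite{He}) {\it The fundamental group of a closed,
orientable Haken $3$-manifold is residually finite.}

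\medskip
Part (1) uses only (A). Part (2) is not made elementary, since (C) depends on
Thurston's hyperbolization of Haken manifolds. The original proof depends on
that theorem too, through \cite{Lu}, and on (B), which is the first step of
the torus theorem. The gain in (2) is that the whole of the Seifert fibre
space theorem is replaced by \S\ref{central}.

\section{Left-orderings and cyclic orders}

We need two facts about groups. The first is the argument of Burns and Hale
\cite{BH}, arranged so that it produces a finite presentation.

\begin{lemma}\label{obstruction}
If $G$ is not LO, there is a non-trivial homomorphism $P\to G$, where $P$ is
finitely presented and has no non-trivial homomorphism to an LO group.
\end{lemma}

\pf Call a choice of signs $\epsilon_i=\pm1$ for non-trivial elements $g_i$
of $G$ {\it consistent} if no non-empty product of the $g_i^{\epsilon_i}$,
with repetitions allowed, equals $1$. If every finite subset of
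$G\setminus\{1\}$ had consistent signs, then by Tychonoff's theorem so would
$G\setminus\{1\}$, and the elements $g_i^{\epsilon_i}$ would form the
positive cone of a left-ordering. So there is a smallest finite set
$\{g_1,\dots,g_n\}$ without consistent signs. For each
$\epsilon\in\{\pm1\}^n$ choose a non-empty word $w_\epsilon$ in the letters
$x_1^{\epsilon_1},\dots,x_n^{\epsilon_n}$ which becomes trivial in $G$ under
$x_i\mapsto g_i$. Let
$$P=\langle x_1,\dots,x_n \mid w_\epsilon,\ \epsilon\in\{\pm1\}^n\rangle .$$

Suppose that $\psi$ is a non-trivial homomorphism from $P$ to a left-ordered
group. When $\psi(x_i)\ne1$, choose $\epsilon_i$ so that
$\psi(x_i)^{\epsilon_i}>1$. Fewer than $n$ indices remain, and we give the
corresponding $g_i$ consistent signs. Since $\psi(w_\epsilon)=1$, the word
$w_\epsilon$ involves only these remaining indices. This contradicts
consistency. \qed

The second fact is the standard lifting argument with the Euler class;
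compare \cite[Proposition 1.2]{BRW} and \cite{CD,BC}.

\begin{lemma}\label{euler}
Suppose that $H^2(G;\Z)$ is finite and that $G$ acts transitively on an
infinite set $\Omega$, preserving a cyclic order. Then some finite index
subgroup of $G$ has a non-trivial homomorphism to an LO group.
\end{lemma}

\pf Cut $\Omega$ at a point to obtain a linear order, and order
$\Z\times\Omega$ lexicographically. Each $x\in G$ lifts to an
order-preserving bijection of $\Z\times\Omega$ commuting with the shift,
uniquely up to powers of the shift. The pairs consisting of an element and a
lift form a central extension $\tilde G$ of $G$ by $\Z$. Its class has finite
order, so some homomorphism $\tilde G\to\Z$ is injective on the central $\Z$.
The kernel projects isomorphically onto a finite index subgroup of $G$. This
subgroup acts on $\Z\times\Omega$, and the action is non-trivial because its
orbits in $\Omega$ are infinite. Finally, the order-preserving bijections of
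a linearly ordered set form an LO group \cite{Co}: well-order the set, and
compare two bijections at the first point where they differ. \qed

\section{Ordering 3-manifold groups}

\subsection{Open manifolds}\label{open}

Let $N$ be as in proposition \ref{key}, and triangulate it. Its group is
torsion-free, since $N$ is aspherical and finite-dimensional. In this
subsection chains and homology have coefficients in $\F_2$, while Betti
numbers are rational.

For a space $Y$ with a map to $N$, write $Y^*\to Y$ for the pull-back of the
universal cover $\tilde N\to N$. It may be disconnected. A finite connected
simplicial complex $Y$ of dimension at most $2$, with a map to $N$, is
{\it good} if
\begin{center}
$Y$ embeds piecewise linearly in some $3$-manifold, and $H_2(Y^*)=0$.
\end{center}
The second condition just says that $Y^*$ has no non-zero $2$-cycle. Thus
connected subcomplexes of good complexes are good.

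\begin{lemma}\label{good}
Let $Y$ be good.\\
$(1)$ Every finite connected subcomplex of an infinite cyclic cover $\hat Y$
of $Y$ is good.\\
$(2)$ If $b_1(Y)=0$, then $\pi_1(Y)\to\pi_1(N)$ is trivial.
\end{lemma}

\pf Let $K$ be a regular neighbourhood of $Y$ in a $3$-manifold. Every cover
of $Y$ extends to a cover of $K$ which deformation retracts to it.

(1) By the last remark, $\hat Y$ lies in a $3$-manifold. The chain groups of
$\hat Y^*$ are free $\F_2[t^{\pm1}]$-modules, and setting $t=1$ gives the
chain complex of $Y^*$. If $\hat Y^*$ had a non-zero $2$-cycle, we could
divide it by the highest possible power of $t-1$ and then set $t=1$. The
result would be a non-zero $2$-cycle in $Y^*$.

(2) We have $\chi(\partial K)=2\chi(K)=2(1+b_2(Y))>0$, so some component of
$\partial K$ has finite fundamental group. Hence the cover $K^*$ extending
$Y^*$ has a compact boundary component. As $H_2(K^*)=0$, this surface bounds
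a $3$-chain. A $3$-chain with boundary in $\partial K^*$ is a union of
components of $K^*$, so $K^*$ has a compact component. Its degree over $K$ is
the order of the image of $\pi_1(Y)$ in $\pi_1(N)$. This image is therefore
finite, and so trivial. \qed

\noindent{\bf Proof of proposition \ref{key}\hspace{2mm}}
Realize the homomorphism by a map $f\colon X\to N$, where $X$ is a finite
connected simplicial complex with group $P$. Enclose $f(X)$ in a compact
connected PL $3$-submanifold $W$, and add to $W$ all the relatively compact
components of $N\setminus W$. Then no component of $\tilde N\setminus W^*$ is
relatively compact, so $H_2(W^*)\cong H_3(\tilde N,W^*)=0$. Since
$\partial W\neq\emptyset$, the manifold $W$ collapses to a subcomplex of
dimension at most $2$, and this subcomplex is good. After subdivision and
homotopy, $f$ is a simplicial map into it.

Thus $f$ factors as $X\to Y\to N$, with $Y$ good and $X\to Y$ simplicial and
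onto. No such $Y$ has more vertices than $X$, so we may choose one with as
many vertices as possible.

Suppose that $b_1(Y)>0$, and take a connected infinite cyclic cover
$\hat Y\to Y$. Since ${\rm Hom}(P,\Z)=0$, the map $X\to Y$ lifts to $\hat Y$.
The image $Y'$ of the lift is good, by lemma \ref{good}(1), and maps onto
$Y$. By maximality $Y'\to Y$ is bijective on vertices, and hence is an
isomorphism. Its inverse is a section of $\hat Y\to Y$, which is impossible.
So $b_1(Y)=0$, and lemma \ref{good}(2) finishes the proof. \qed

\subsection{Orderability}

We state the next result for aspherical manifolds, so that it can be applied
to finite covers without knowing that they are irreducible.

\begin{thm}\label{asph}
Let $M$ be a connected aspherical $3$-manifold. Then $G=\pi_1(M)$ is LO
provided that $M$ is not closed, or that $G$ has a non-trivial homomorphism
$\rho$ to an LO group.
\end{thm}

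\pf In the first case let $N$ be the interior of $M$. In the second let $N$
be the cover of the interior with group $\ker\rho$; it has infinitely many
sheets because LO groups are torsion-free. In both cases $N$ is non-compact
and aspherical. If $G$ is not LO, take $P\to G$ from lemma
\ref{obstruction}. Since $P$ has no non-trivial homomorphism to an LO group,
its image lies in $\pi_1(N)$ and ${\rm Hom}(P,\Z)=0$. This contradicts
proposition \ref{key}. \qed

\noindent{\bf Proof of theorem \ref{main}(1)\hspace{2mm}}
If $G$ is non-trivial and LO, use the identity homomorphism. Conversely, if
$G$ maps non-trivially to an LO group then it is infinite. So $M$ is
aspherical by (A), and theorem \ref{asph} applies. \qed

\subsection{Virtual orderability}

Part (2) reduces to two propositions, which are proved in the remaining
sections.

\begin{prop}\label{torus}
A closed, connected, orientable, irreducible $3$-manifold containing an
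embedded $\pi_1$-injective torus has a finite cover with positive first Betti
number.
\end{prop}

\begin{prop}\label{centre}
Let $G$ be the group of a closed, connected, orientable, aspherical
$3$-manifold $M$. Suppose that $\langle g,h\rangle\cong\Z\oplus\Z$ for some
$g,h\in G$ with $h$ central in $G$. Then some finite index subgroup of $G$
has a non-trivial homomorphism to an LO group.
\end{prop}

\noindent{\bf Proof of theorem \ref{main}(2)\hspace{2mm}}
Suppose that $G$ is not virtually LO. Then $G$ is infinite, so $M$ and its
finite covers are aspherical. By theorem \ref{asph}, $M$ is closed and

\medskip\noindent
$(*)$ \ no finite index subgroup of $G$ maps non-trivially to an LO group.

\medskip\noindent
In particular every finite cover of $M$ has $b_1=0$. Since
$0=\chi(M)=1+b_2(M)-b_3(M)$, the manifold $M$ is orientable.

Assume that $G$ contains $\Z\oplus\Z$. By (B) and proposition \ref{torus},
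$G$ has an infinite cyclic normal subgroup $\langle h\rangle$. The
centralizer of $h$ has index at most $2$, so it also contains $\Z\oplus\Z$,
and hence an element $g$ with $\langle g,h\rangle\cong\Z\oplus\Z$.
Proposition \ref{centre}, applied to the corresponding cover, contradicts
$(*)$. \qed

\section{Virtual orderability and embedded tori}\label{tori}

\noindent{\bf Proof of proposition \ref{torus}\hspace{2mm}}
We may assume that the torus $T$ separates the manifold $M$ into pieces $M_1$
and $M_2$, as otherwise $b_1(M)>0$. By duality,
$H_1(T;\Q)\to H_1(M_i;\Q)$ has non-zero kernel. So some non-trivial
$\lambda_i\in\pi_1(T)$ lies in the commutator subgroup of $\pi_1(M_i)$. By
(C) there is a finite quotient of $\pi_1(M)$ in which $\lambda_1$ and
$\lambda_2$ both survive. There the image of each $\pi_1(M_i)$ is
non-abelian, and so is strictly larger than the image of $\pi_1(T)$. In the
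corresponding regular cover, every component of the preimage of $M_i$
therefore has at least two boundary tori. The finite graph dual to these tori
has all valences at least $2$, so it contains a circuit, and the cover has
$b_1>0$. \qed

\section{Virtual orderability and central elements}\label{central}

In this section we prove proposition \ref{centre}. Orient $M$, give it a
Riemannian metric, and lift both to all covers. Homology now has integer
coefficients.

If $A\subset G$ is isomorphic to $\Z\oplus\Z$, then $M_A=\tilde M/A$ is
homotopy equivalent to a torus. So it is non-compact, and it contains a
closed, connected, oriented, embedded surface which is non-zero in
$H_2(M_A)\cong\Z$. (Represent a generator by an embedded surface and take a
suitable component.)

Put $V=\tilde M/\langle h\rangle$ and $Q=G/\langle h\rangle$. The manifold
$V$ is homotopy equivalent to a circle. It has one end, because
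$H^1_c(V)\cong H_2(V)=0$. The group $Q$ acts properly discontinuously on $V$
by orientation-preserving isometries, and acts trivially on
$H_1(V)=\langle h\rangle$. We also write $g$ for the image of $g$ in $Q$,
which has infinite order.

It may help to keep in mind the model $V=\mathbb H^2\times S^1$. There the
surfaces constructed below can be taken to be products of geodesic rays with
$S^1$, and their cyclic order is that of the rays.

\subsection{Surfaces going to infinity}

\begin{lemma}\label{fin}
After $g$ is replaced by a positive power, $V$ contains a properly embedded,
connected, oriented surface $R=F\cup gF\cup g^2F\cup\cdots$ with one end,
where $F$ is compact and $c=\partial R$ is a curve which is non-zero in
$H_1(V)$.
\end{lemma}

\pf Let $A=\langle g,h\rangle$ and take a surface $\Sigma\subset M_A$ as
above. The infinite cyclic cover $V\to M_A$ is given by the class
$\phi\in H^1(M_A)$ with $\phi(g)=1$ and $\phi(h)=0$. Computing in the torus,
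we see that $\phi\cap[\Sigma]$ is a non-zero multiple of $h$. Hence
$\phi|_\Sigma$ is dual to $m\geq1$ times a non-separating simple closed curve
$c$, and $c$ represents a non-zero multiple of $h$. Cutting $\Sigma$ along
$c$ gives a connected surface which lifts to $F\subset V$. The surfaces
$g^{mn}F$, $n\in\Z$, are joined end to end and make up a component of the
preimage of $\Sigma$. Let $R$ be the union of those with $n\geq0$, and
replace $g$ by $g^m$. \qed

Consider the subgroup
$$Q_0=\{x\in Q \mid xg^px^{-1}=g^q \mbox{ for some } p,q>0\}.$$

\begin{lemma}\label{diverge}
Let $x,y\in Q$.\\
$(1)$ If $xQ_0=yQ_0$, then $xR$ and $yR$ are joined by a sequence of paths of
bounded length which leave every compact set.\\
$(2)$ If $xQ_0\ne yQ_0$, then for each $r\geq0$ the points of $xR$ within
distance $r$ of $yR$ form a compact set.
\end{lemma}

\pf Put $z=x^{-1}y$. If $zg^p=g^qz$ with $p,q>0$, and $v\in R$, then the
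distance from $xg^{qn}v$ to $yg^{pn}v=xg^{qn}zv$ is independent of $n$. This
proves (1).

If the set in (2) is not compact, there are $m_k,n_k\to\infty$ such that
$xg^{m_k}F$ is within distance $r$ of $yg^{n_k}F$. By proper discontinuity,
$g^{-m_k}zg^{n_k}$ takes only finitely many values. So it takes the same
value at two indices $k,l$ with $m_k<m_l$ and $n_k<n_l$. Then
$zg^{n_l-n_k}z^{-1}=g^{m_l-m_k}$, and $z\in Q_0$. \qed

\subsection{The cyclic order}

\begin{lemma}\label{cyclic}
The set $Q/Q_0$ has a $Q$-invariant cyclic order.
\end{lemma}

\pf Let $R_i=x_iR$, $1\leq i\leq k$, where the cosets $x_iQ_0$ are distinct.
Call a connected open set $U\subset V$ with compact complement
{\it suitable} if

\smallskip\noindent
(a) the surfaces $R_i\cap U$ are connected, pairwise disjoint and without
boundary;\\
(b) each loop in $U$ has the same intersection number with all the $R_i$.

\medskip\noindent
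{\bf Step 1:} {\it There is a suitable set missing any given compact set
$C$.}

The curves $\partial R_i$ are homologous, so there are $2$-chains $C_{ij}$
with boundary $\partial R_i-\partial R_j$. Enlarge $C$ to contain these
chains, the curves $\partial R_i$, and the compact sets $R_i\cap R_j$ for
$i\neq j$. Let $R_i'$ be the unbounded component of $R_i\setminus C$, and let
$U$ be the unbounded component of the complement in $V$ of the compact set
$C\cup\bigcup_i(R_i\setminus R_i')$. Since $V$ has one end, $V\setminus U$ is
compact. Also $R_i\cap U=R_i'$, which gives (a).

The chain $R_i-R_j-C_{ij}$ is a locally finite cycle, so intersection with it
defines a homomorphism on $H_1(V)\cong\Z$. For large $n$ the curve
$x_ig^nc$, pushed slightly off $R_i$, misses this cycle and is non-zero in
$H_1(V)$. So the homomorphism is zero. As $U$ misses $C_{ij}$, this gives
(b).

\medskip\noindent
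{\bf Step 2:} {\it A suitable set $U$ contains a loop which crosses each
$R_i$ exactly once, positively. All such loops in $U$ meet the $R_i$ in the
same cyclic order.}

Choose a compact $3$-submanifold $E$ whose interior contains $V\setminus U$
and whose boundary is transverse to $R_1$. The $1$-cycle $R_1\cap\partial E$
is homologous in $V$ to $\pm\partial R_1$, so it is non-zero in
$H_1(\partial E)$. By duality on $\partial E$, some loop in
$\partial E\subset U$ has non-zero intersection number with $R_1$.

Now form the dual graph, with a vertex for each component of
$U\setminus\bigcup_iR_i$ and a directed edge for each $R_i$. It is connected,
and by the last paragraph it contains an embedded circuit. Realize this
circuit by a loop in $U$. By (b), the circuit passes through all $k$ edges in
the same direction. So the whole graph is a directed cycle, and the claim
follows.

\medskip
By step 1, any two suitable sets contain a third. Thus the cyclic order on
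the $R_i$ does not depend on $U$. For the same reason it is compatible with
passing to subfamilies. It is clearly preserved by $Q$.

\medskip\noindent
{\bf Step 3:} {\it The order of $R_1,R_2,R_3$ depends only on the cosets
$x_iQ_0$.}

By symmetry it is enough to vary $x_1$ in its coset. Let $U$ be suitable for
the pair $R_2,R_3$. Then $U\setminus(R_2\cup R_3)$ has two components, and
the order of the triple records which of them contains the end of $R_1$. If
$yQ_0=x_1Q_0$, the paths in lemma \ref{diverge}(1) join the end of $R_1$ to
the end of $yR$. By lemma \ref{diverge}(2) they eventually lie in
$U\setminus(R_2\cup R_3)$. So the two ends lie in the same component. \qed

\subsection{Proof of proposition \ref{centre}}

We may assume that no finite index subgroup of $G$ maps non-trivially to
$\R$. Then $H^2(G;\Z)\cong H_1(M)$ is finite. If $Q/Q_0$ is infinite, lemmas
\ref{cyclic} and \ref{euler} give the result. We suppose that it is finite
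and derive a contradiction.

Let $G_0\subset G$ be the preimage of $Q_0$. It is finitely generated, and
${\rm Hom}(G_0,\R)=0$. The rule $x\mapsto\log(q/p)$, where
$xg^px^{-1}=g^q$, defines a homomorphism on $Q_0$, which must be zero. So
each generator of $Q_0$ commutes with a positive power of $g$, and some
$g^n$ with $n>0$ is central in $Q_0$. Next, $x\mapsto xg^nx^{-1}g^{-n}$ is a
homomorphism $G_0\to\langle h\rangle$, and it too must be trivial. Thus
$B=\langle g^n,h\rangle$ is central in $G_0$.

It follows that $G_0$ acts on $M_B$ by deck transformations, trivially on
homology. Take a closed, connected, oriented, embedded surface
$\Sigma\subset M_B$ with $[\Sigma]\neq0$. For $x\in G_0$ choose a $3$-chain
$W_x$ with boundary $x\Sigma-\Sigma$, and let $\nu(x)$ be its signed volume.
This is independent of the choice, because $H_3(M_B)=0$. Since $W_x+xW_y$ has
boundary $xy\Sigma-\Sigma$, the map $\nu\colon G_0\to\R$ is a homomorphism.

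As $M_B$ is non-compact, the deck group $G_0/B$ is infinite, so $x\Sigma$ is
disjoint from $\Sigma$ for some $x$. We may then take $W_x$ to be a non-zero
integer combination of compact regions cut out by these two surfaces, with
coefficients that change by one across each surface. If both signs occurred,
the positive and negative parts would have disjoint non-empty boundaries, and
$\Sigma$ alone would bound one of them. So only one sign occurs, and
$\nu(x)\ne0$. This contradicts ${\rm Hom}(G_0,\R)=0$, and completes the
proofs of proposition \ref{centre} and theorem \ref{main}. \qed

\end{document}
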